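\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\begin{document}
\title{Metallic phase and Wentzel--Bardeen singularity in multimode\\ Luttinger liquids: results to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a wire with $N$ coupled electron modes, keeping operators of every order in the electron fields. A purely electronic wire with isotropic spin has a metallic phase, in which no response function diverges, if and only if $N\geq3$. Repulsive interactions are enough to produce it. For spin polarized electrons the phase is absent for $N\leq3$ and present for all $N\geq5$. We then find the exact limit, at the Wentzel--Bardeen singularity, of the leading exponent among all charge conserving perturbations. For a generic soft mode, only pair transfer between modes keeps a finite exponent. As a result, two repulsive modes can be stable against weak impurities, disorder and periodic potentials to all orders. With slow phonons this holds for any number of modes and arbitrarily weak repulsion.
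\end{abstract}
\maketitle

\section{Introduction}

It is hard to keep a one dimensional electron system metallic. In a single Luttinger liquid, repulsion makes the density wave response diverge, and attraction does the same to the pairing response. With repulsion, one impurity \cite{Kane} or weak disorder \cite{GS} also destroys conduction at low temperature.

Loss and Martin \cite{LM} found an exception. Acoustic phonons open an intermediate \emph{metallic phase}, in which neither response diverges. Martin \cite{Martin} showed further that a weak barrier becomes irrelevant near the Wentzel--Bardeen (WB) singularity \cite{WB}, where one collective velocity vanishes. He proposed that a second electron mode could replace the phonons, and left open the effect of transitions between modes and the case of many modes. These questions are delicate because an electron mode, unlike a phonon, brings infinitely many new scattering and pairing operators.

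Later work clarified the one mode problem, where the weak barrier and weak link exponents are dual if the defect scatters phonons in the same way in both limits \cite{Duality}. For several modes, the exponents are governed by a Luttinger matrix, and multiparticle processes can dominate \cite{Yurkevich,KLY}. Infinite arrays of wires have sliding metallic phases \cite{Sliding}. For a finite wire, Plamadeala, Mulligan and Nayak \cite{PMN} constructed a ``perfect metal'' with 23 channels, stable against all weak perturbations. Murthy and Nayak \cite{MN} showed that two strongly coupled channels are enough if perturbations are kept only up to a fixed finite order. For bosons, the largest attainable exponent is the gap of a Narain lattice \cite{ACHT,Chu,Mehra}, and these works imply that six channels are needed for a metallic phase. That result does not carry over to electrons, because only even products of electron fields can order.

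Here we treat all orders at once, and obtain the following results.

(i) Without phonons, a wire of $N$ modes with isotropic spin has a metallic phase if and only if $N\geq3$. In particular, a second electron mode cannot replace the phonons.

(ii) A spin polarized wire has no metallic phase for $N\leq3$, and has one for every $N\geq5$. We do not decide $N=4$.

(iii) At the WB singularity, the smallest dimension of a charge conserving operator tends to an explicit limit, Eq.~(\ref{limit}). It can exceed 2 with only two modes and repulsive interactions.

Result (iii) removes the finite order restriction of Ref.~\cite{MN} for perturbations which conserve charge, the ones that produce resistance. Momentum conservation is not assumed. We ask less than Ref.~\cite{PMN}, which also allows contact with a superconductor, and need two channels instead of 23.

\section{Model}

Following Ref.~\cite{Martin}, the charge fields $\varphi_1,\dots,\varphi_N$ have the Hamiltonian
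\begin{equation}
H=\frac12\int dx\,\bigl[\Pi\,V\,\Pi+\partial_x\varphi\,U\,\partial_x\varphi\bigr],
\label{H}
\end{equation}
where $V$ is the diagonal matrix of Fermi velocities and $U$ is positive definite. The interaction is $U-V$. We call it repulsive if none of its entries is negative. Phonons of mass density $\zeta$ and velocity $c$ are included as one more field, with $V_{00}=1/\zeta$, $U_{00}=\zeta c^2$ and $U_{0i}=g_i$.

We set $\nu=2$ for electrons with spin and $\nu=1$ for polarized electrons. For $\nu=2$, each spin field is taken at its isotropic fixed point $K_\sigma=1$. Marginal spin exchange couplings are thus assumed to vanish or to flow to zero.

The normal modes obey $VUf_a=v_a^2f_a$ and $f_aV^{-1}f_b=\delta_{ab}$. They define the Luttinger matrix \cite{Yurkevich}
\begin{equation}
K=\sum_a\frac{f_af_a^T}{v_a},\qquad
K^{-1}=\sum_av_aV^{-1}f_af_a^TV^{-1}.
\label{K}
\end{equation}
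Any positive definite $K$ is realized by $U=K^{-1}VK^{-1}$. This formula shows that, without phonons, the interaction is repulsive whenever $K^{-1}$ has nonnegative entries and diagonal entries at least 1.

We write $\A$ and $\B$ for the electronic blocks of $K$ and $K^{-1}$. For one mode with phonons, these are the quantities $K_\rho A$ and $B/K_\rho$ of Ref.~\cite{Martin}. Without phonons, $\A=K$ and $\B=K^{-1}$.

\section{Correlation functions}

\subsection{Ordering fluctuations}

Consider a product of electron fields which removes, on balance, $R_i$ right movers and $L_i$ left movers from mode $i$. Set
\[
m=(R,L)\in\mathbb Z^{2N},\quad j=R-L,\quad q=R+L,
\]
and let $o(m)$ be the number of odd entries of $m$. The operator is bosonic if $o(m)$ is even. It conserves charge if $\sum_iq_i=0$.

Its charge factor is $\exp[i\sqrt{\pi/\nu}\,(j\cdot\varphi-q\cdot\theta)]$, with $\partial_x\theta=\Pi$. Each normal mode is a free field with Luttinger parameter $1/v_a$. For $\nu=2$, a branch with odd $R_i$ or $L_i$ must also carry half integer spin, which adds at least $1/4$ to the dimension. The lowest scaling dimension for a given $m$ is therefore
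\begin{equation}
\Delta(m)=\frac{j\A j+q\B q}{4\nu}+\frac{\nu-1}{4}\,o(m).
\label{Delta}
\end{equation}

The response function scales as $\omega^{2\Delta-2}$. As in Ref.~\cite{Martin}, the criterion for a divergence is $\Delta\leq1$. We call the wire \emph{metallic} if $\Delta(m)>1$ for every bosonic $m\neq0$. For $N=1$ this reduces to $\A>1$ and $\B>1$, which is the intermediate phase of Refs.~\cite{LM,Martin}. In the rest of this section there are no phonons.

\subsection{No metallic phase in narrow wires}
\label{nogo}

For $N=1$, either $(j,q)=(2,0)$ or $(0,2)$ has $\Delta\leq1$. For larger $N$ the offending operator can be of arbitrarily high order, so we locate it geometrically. The argument starts from a densest null sublattice, a choice suggested by the bound for bosons in Ref.~\cite{Mehra}. The new ingredient is the treatment of fermion parity.

Give $\mathbb Z^{2N}$ a Euclidean norm and an integer bilinear form,
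\begin{align}
|m|^2&=\tfrac12(jKj+qK^{-1}q),\\
\langle m,m'\rangle&=R\cdot R'-L\cdot L'=\tfrac12(j\cdot q'+j'\cdot q).
\end{align}
Bosonic operators are those with $\langle m,m\rangle$ even. The two forms are related by $\langle m,m'\rangle=m\cdot Jm'$, where the dot is now the Euclidean product and $J:(j,q)\mapsto(K^{-1}q,Kj)$ is an orthogonal involution. Only the existence of such a $J$ is used below. The conclusions therefore hold for any forward scattering between the chiral charge densities.

Call an $N$ dimensional subspace null if it is spanned by integer vectors and $\langle\cdot,\cdot\rangle$ vanishes on it. The subspace $q=0$ is an example. Choose a null subspace $\cal N$ for which the lattice $\Lambda={\cal N}\cap\mathbb Z^{2N}$ has the smallest cell volume. The minimum exists, since only finitely many sublattices have volume below a given bound.

The orthogonal complement of $\cal N$ is $J\cal N$. We can thus write $m=u+Jw$ with $u,w\in\cal N$, and
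\begin{equation}
|m|^2=|u|^2+|w|^2,\quad \langle m,m'\rangle=u\cdot w'+u'\cdot w .
\end{equation}
The bilinear form is unimodular and $\Lambda$ is a direct summand of $\mathbb Z^{2N}$. Hence $w$ runs over the whole dual lattice $\Lambda^*$, and it determines $m$ up to an element of $\Lambda$. Adding $n\in\Lambda$ to $m$ changes $\langle m,m\rangle$ by the even number $2n\cdot w$. Each $w$ therefore has a definite parity, this parity is additive, and both parities occur.

We first show that
\begin{equation}
|w|^2\geq1\quad\text{for every even primitive }w\in\Lambda^*.
\label{even}
\end{equation}
As $w$ is primitive, $n\cdot w$ takes all integer values. As it is even, we can then choose $m$ above $w$ with $\langle m,m\rangle=0$, that is, with $u\cdot w=0$. The lattice $\Lambda_w=\Lambda\cap w^\perp$ has volume $|w|\,{\rm vol}\,\Lambda$, and its span contains $u$. So $\Lambda_w$ and $m$ span a null subspace, and generate a lattice of volume $|w|^2\,{\rm vol}\,\Lambda$. The minimality of $\Lambda$ gives Eq.~(\ref{even}).

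Next let $w_0$ be a shortest odd vector of $\Lambda^*$. It is primitive, and we put $a=|w_0|^2$. Let $\Gamma$ be the projection of $\Lambda^*$ orthogonal to $w_0$. Its dual lattice is $P=\Lambda\cap w_0^\perp$.

The even vectors above $y\in\Gamma$ are $y+tw_0$ with $t\in t(y)+2\mathbb Z$, where $t(y)$ is additive modulo 2. Let $d(y)\in[0,1]$ be the distance from $t(y)$ to $2\mathbb Z$. For primitive $y$, the shortest even and odd vectors above $y$ satisfy
\[
|y|^2+ad^2\geq1,\qquad |y|^2+a(1-d)^2\geq a .
\]
The second inequality gives $ad^2\leq|y|^2d/(2-d)$. Inserting this in the first,
\begin{equation}
|y|^2\geq1-\tfrac12\,d(y).
\label{key}
\end{equation}

\emph{Two modes.} Here $\Gamma$ and $P$ have rank one, with generators $y$ and $n$. Equation (\ref{key}) gives $|n|^2=1/|y|^2\leq2$.

The vector $n$ is null and primitive, so $o(n)$ is 2 or 4. If it were 4, then $\langle n,m\rangle\equiv\langle m,m\rangle$ modulo 2 for all $m$. This fails for $m$ above $w_0$, where the left side is zero and the right side is odd. Hence $o(n)=2$, and
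\[
\Delta(n)=\frac{|n|^2}{2\nu}+\frac{\nu-1}{2}\leq1
\]
for both values of $\nu$.

\emph{Three polarized modes.} Now $\Gamma$ is planar. It has primitive generators with $y_1+y_2+y_3=0$ and $\mu_k=-y_i\cdot y_l\geq0$, where $\{i,l,k\}=\{1,2,3\}$ \cite{CS}. Define $n_k\in P$ by $n_k\cdot y_k=0$ and $n_k\cdot y_i=-n_k\cdot y_l=1$. Then
\[
|y|^2=\sum_k\mu_k\,(n_k\cdot y)^2,
\]
because the two quadratic forms agree on $y_1,y_2,y_3$. Taking the trace gives $\sum_k\mu_k|n_k|^2=2$.

Write $t(y_i)\equiv1+s_i$ with $|s_i|=1-d(y_i)$. Additivity makes $s_1+s_2+s_3$ an odd integer, so $\sum_id(y_i)\leq2$. By Eq.~(\ref{key}),
\[
2\sum_k\mu_k=\sum_i|y_i|^2\geq2 .
\]
Some $n_k$ therefore has $|n_k|^2\leq2$. It is null, hence bosonic, and $\Delta(n_k)\leq1$.

This proves the negative parts of (i) and (ii). The operators found have zero conformal spin, so they are order parameters and not chiral currents.

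\subsection{Three modes with spin}
\label{three}

Introduce integer coordinates $x$ and $\xi$ by
\begin{align}
j&=(x_2+x_3,\ x_1+2x_2+3x_3,\ x_1+x_2+x_3),\nonumber\\
\xi&=(q_2+q_3,\ q_1+2q_2+q_3,\ q_1+3q_2+q_3).
\end{align}
Both maps are unimodular, and $j\cdot q=x\cdot\xi$. Choose $K$ so that
\begin{align}
F(j)\equiv jKj&=x_1^2-x_1x_2+x_2^2+\tfrac32x_3^2,\nonumber\\
F^*(q)\equiv qK^{-1}q&=\tfrac43(\xi_1^2+\xi_1\xi_2+\xi_2^2)+\tfrac23\xi_3^2 .
\end{align}
Explicitly,
\begin{equation}
K^{-1}=\frac23\begin{pmatrix}3&8&4\\8&23&12\\4&12&7\end{pmatrix},
\label{example}
\end{equation}
so the interaction is repulsive for any Fermi velocities.

On nonzero vectors, $F\geq1$ and $F^*\geq2/3$. Moreover $F\geq3/2$ if $x_3\neq0$, and $F^*\geq4/3$ unless $q$ is a multiple of $(1,-1,1)$. Note also that $x_3\equiv\sum_ij_i$ and $\xi_3\equiv\sum_iq_i$ modulo 2. We now bound $\Delta=(F+F^*)/8+o/4$ in all cases.

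(a) If $o\geq4$, then $\Delta\geq1+1/12$.

(b) If $o=0$, then $j=2n$ and $q=2n'$ with $n\equiv n'$ modulo 2, and $2\Delta=F(n)+F^*(n')$. If $n$ and $n'$ are even, this is at least $8/3$. If all their entries are odd, it is at least $3/2+2/3$. Otherwise it is at least $1+4/3$. Thus $\Delta\geq13/12$.

(c) Let $o=2$, with both odd entries in the same mode. Then $j=2n$ and $q=2n'$, and $n+n'$ has exactly one odd entry. If $n$ and $n'$ are both nonzero, $F(n)+F^*(n')\geq5/3$. If $n'=0$, then $F(n)\geq3/2$. If $n=0$, then $F^*(n')\geq4/3$. Thus $\Delta\geq7/6$.

(d) Let $o=2$, with the odd entries in different modes. Then $j$ and $q$ are odd in those two modes. In the third mode they are even and \emph{congruent modulo 4}. Now $x_3$ and $\xi_3$ are even, while neither $(x_1,x_2)$ nor $(\xi_1,\xi_2)$ is even. It follows that $F=1$ or $F\geq3$, and that $F^*=4/3$ or $F^*\geq4$. Up to signs, the vectors with $F=1$ and $F^*=4/3$ are, matched by parity,
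\[
\begin{array}{c|ccc}
j&(0,1,1)&(1,2,1)&(1,3,2)\\ \hline
q&(2,-1,1)&(-1,0,1)&(-3,1,0)
\end{array}
\]
In each column the even entries differ modulo 4, so these pairs do not belong to this case. Hence $F+F^*\geq13/3$ and $\Delta\geq25/24$.

The wire (\ref{example}) is therefore metallic. So is every nearby wire, since a small change of $K$ multiplies all dimensions by factors uniformly close to 1.

\subsection{Adding modes}
\label{adding}

Call a wire \emph{extendable} if its bosonic operators have $\Delta\geq1$ and its fermionic operators have $\Delta>1/2$. We show that one more mode then gives a wire which is both metallic and extendable.

Choose a vector $p$ with positive entries and $pKp=1$, such that neither $p\cdot q$ nor $pKj$ vanishes on a nonzero integer vector. This excludes only countably many hyperplanes. With $C=\cosh\tau$ and $S=\sinh\tau$, define
\begin{align}
K'^{-1}&=\begin{pmatrix}K^{-1}+(C-1)pp^T&Sp\\ Sp^T&C\end{pmatrix},\nonumber\\
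K'&=\begin{pmatrix}K+(C-1)Kpp^TK&-SKp\\ -Sp^TK&C\end{pmatrix}.
\end{align}
At $\tau=0$ the new mode is free. For $\tau>0$, an operator on the old modes alone gains
\[
(C-1)\,[(pKj)^2+(p\cdot q)^2]/4\nu>0 .
\]
An operator on the new mode alone gains $(C-1)(j^2+q^2)/4\nu>0$.

An operator on both parts already has $\Delta>1$ at $\tau=0$, because its two factors contribute more than $1/2$ and at least $1/2$. The set of dimensions is discrete and $\Delta(\tau)\geq e^{-\tau}\Delta(0)$, so this remains true for small $\tau$. This proves the claim. The step also preserves the sufficient condition for repulsion stated after Eq.~(\ref{K}).

The wire (\ref{example}) is extendable. Indeed, for fermionic $m$, the bound $\Delta(2m)>1$ shows that the charge part of $\Delta(m)$ exceeds $1/4$, and $o(m)\geq1$. Induction completes (i).

For polarized electrons, start from four modes with
\begin{equation}
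K^{-1}=T^TT,\qquad
T=\begin{pmatrix}1&0&0&0\\0&1&1&1\\1&0&0&1\\1&0&1&0\end{pmatrix}.
\end{equation}
Since $\det T=-1$, the vectors $x=(T^T)^{-1}j$ and $\xi=Tq$ are integer, and $4\Delta=\sum_i(x_i^2+\xi_i^2)$. The condition $j\equiv q$ becomes $\xi\equiv TT^Tx$ modulo 2, that is,
\[
\xi\equiv(x_2,x_1,x_3,x_4)+\Bigl(\sum_ix_i\Bigr)(1,1,1,1).
\]
If $x$ has 1, 2, 3 or 4 odd entries, then $\xi$ has 3, 2, 1 or 4. If $x$ is even, so is $\xi$. (This is the Hamming code construction of the $E_8$ lattice \cite{CS}.) Hence \emph{every} $m\neq0$ has $\Delta\geq1$, and the wire is extendable. Induction gives a repulsive metallic wire for all $N\geq5$, which completes (ii).

\section{Transport properties}

Impurities and potentials conserve charge. Let $\Delta_c$ be the smallest $\Delta(m)$ with $m\neq0$ and $\sum_iq_i=0$. It accounts for backscattering, transitions between modes and all multiparticle processes.

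By the standard flow equations, every such weak perturbation is irrelevant if $\Delta_c>1$ for a single barrier \cite{Kane}, if $\Delta_c>3/2$ for white noise disorder \cite{GS}, and if $\Delta_c>2$ for a uniform or periodic term. Phonons are allowed again from here on.

\subsection{WB singularity}

Let $U$ vary smoothly at fixed $V$, so that one simple eigenvalue $v^2$ of $VU$ vanishes linearly in the tuning parameter. The electronic part of its eigenvector is then $f+O(v^2)$, and we assume $f\neq0$. By Eq.~(\ref{K}),
\begin{equation}
j\A j=\frac{[j\cdot f+O(v^2|j|)]^2}{v}+j\A'j,
\label{soft}
\end{equation}
where $\A'\geq0$ tends to a finite matrix $\A_*$. Likewise $\B$ tends to a finite matrix $\B_*$.

The limit of $K^{-1}$ vanishes only along the soft mode. We assume that this mode either has a phonon component or has $\sum_if_i\neq0$. Then $\B_*$ is positive definite on the plane $\sum_iq_i=0$. All velocities are bounded, so also $j\A j\geq k_0|j|^2$ with a fixed $k_0>0$. Here and below $|j|$ is the ordinary length in $\mathbb R^N$.

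Consequently, all charge conserving operators with dimension below a given bound lie in one finite set, independent of $v$. We may therefore take the limit operator by operator. If $j\cdot f\neq0$, the dimension diverges. If $j\cdot f=0$, the first term of Eq.~(\ref{soft}) is $O(v^3)$. Thus
\begin{equation}
\lim_{v\to0}\Delta_c=\min\left[\frac{j\A_*j+q\B_*q}{4\nu}+\frac{\nu-1}{4}\,o(m)\right],
\label{limit}
\end{equation}
where the minimum is over $m\neq0$ with $j\cdot f=0$ and $\sum_iq_i=0$. For $N=1$ this set is empty and $\Delta_c\to\infty$, as found in Ref.~\cite{Martin}.

For almost every direction of $f$, its entries are rationally independent. Then $j\cdot f=0$ forces $j=0$, so that $R=L=n$ and
\begin{equation}
\lim_{v\to0}\Delta_c=\min_{n\neq0,\ \sum n_i=0}
\left[\frac{n\B_*n}{\nu}+\frac{\nu-1}{2}\,o(n)\right].
\label{pair}
\end{equation}
Only the transfer of pairs between modes survives. The irrationality of $f$ is not a fine tuning: once $\Delta_c>2$ at some $v>0$, this holds on an open set of couplings.

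\subsection{Conductance and weak barriers}

The Kubo conductance of the ideal infinite wire is $G=\nu(e^2/h)\sum_{ik}\A_{ik}$, which generalizes the formula of Ref.~\cite{Martin}. (Fermi liquid leads change this value \cite{Leads}, but not the bulk exponents.) It diverges as $1/v$ when $\sum_if_i\neq0$.

Backscattering is suppressed more slowly than this. The operators with $q=0$ and $j=2n$ have dimension $n\A n/\nu$, up to a bounded spin term. Since $\det\A=O(1/v)$, Minkowski's theorem gives $\min_{n\neq0}n\A n=O(v^{-1/N})$.

This power is attained when $f$ is badly approximable, meaning that $|n\cdot f|\geq\kappa|n|^{1-N}$ for some $\kappa>0$ and all integer $n\neq0$. Such $f$ exist for every $N$ \cite{Cassels}. If $|n|^2\geq v^{-1/N}$, we use $n\A n\geq k_0|n|^2$. Otherwise, for small $v$, the first term of Eq.~(\ref{soft}) is at least $\kappa^2v^{-1/N}/4$. For such $f$ the leading backscattering exponent thus grows as $G^{1/N}$. The linear law of Ref.~\cite{Martin} is special to one mode.

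\subsection{Wires coupled to slow phonons}

Let $U_e$ and $V_e$ be the electronic blocks, and suppose that the interaction $U_e-V_e$ is positive definite. It may be arbitrarily weak. Increase the couplings $g_i$ in fixed proportion. The singularity occurs at $gU_e^{-1}g=\zeta c^2$, with $f\propto U_e^{-1}g$.

As $c\to0$ at fixed $\zeta$, the critical $g$ tends to zero. Therefore $\B_*$ tends to its value without phonons,
\[
V_e^{-1/2}\bigl(V_e^{1/2}U_eV_e^{1/2}\bigr)^{1/2}V_e^{-1/2}.
\]
This matrix exceeds the identity, because $V_e^{1/2}U_eV_e^{1/2}>V_e^2$ and the square root is strictly operator monotone. For slow enough phonons we thus have $n\B_*n>|n|^2$.

A nonzero $n$ with zero sum either has $|n|^2\geq2$ and $o(n)\geq2$, or is even and has $|n|^2\geq8$. In both cases the bracket in Eq.~(\ref{pair}) exceeds 2. Hence, \emph{for any $N$ and rationally independent entries of $U_e^{-1}g$, one has $\Delta_c>2$ close enough to the singularity.}

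\subsection{Application to electron wave guides}

Phonons are not necessary. Take two modes with equal Fermi velocity $v_F$ and individual Luttinger parameters $K_1\neq K_2$, both below 1, so that $U_{ii}=v_F/K_i^2$. Increase the repulsion between them towards its critical value $U_{12}=v_F/K_1K_2$.

At that point $U=v_Fhh^T$ with $h=(1/K_1,1/K_2)$. Thus $f\propto(K_1,-K_2)$ and $\B_*=hh^T/|h|$. For irrational $K_1/K_2$, Eq.~(\ref{pair}) involves only multiples of $n=(1,-1)$, for which
\begin{equation}
b\equiv n\B_*n=\frac{(K_1-K_2)^2}{K_1K_2\sqrt{K_1^2+K_2^2}} .
\end{equation}
The limit of $\Delta_c$ is $b$ for polarized electrons, and $\min(1+b/2,\,2b)$ with spin. In both cases it exceeds 2 exactly when $b>2$.

For example, $K_1=1/5$ and $K_2=1/\sqrt2$ give $b=(5-\sqrt2)^2/\sqrt{27}>2.4$. This proves the second part of (iii). Two is the smallest possible number of modes, since one repulsive mode has $\Delta_c\leq1$.

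The strong, anisotropic coupling used here is the mechanism of Ref.~\cite{MN}. Charge conservation is what extends it to all orders, by keeping $q$ away from the soft direction. By Sec.~\ref{nogo}, this wire must still have a divergent response, which is then of pairing type.

\section{Conclusion}

The intermediate metallic phase of electrons coupled to phonons has a purely electronic counterpart. With spin it requires exactly three modes, and for polarized electrons it requires four or five. Stability against all charge conserving perturbations is easier to achieve. Near the WB singularity two repulsive modes suffice, and the limiting exponent is known exactly for any number of modes.

The exponents are exact for the Hamiltonian (\ref{H}), while stability is meant in the usual sense of the weak coupling renormalization group. We have not included $2k_F$ phonons or anharmonic terms, which may cut off the approach to the singularity in a given material. The purely electronic examples need strong couplings between modes, and we do not claim that an ordinary screened Coulomb potential provides them. The case of four polarized modes remains open: the wire of Sec.~\ref{adding} reaches the threshold $\Delta=1$, and we do not know whether it can be exceeded.

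\begin{thebibliography}{99}
\bibitem{Kane} C. L. Kane and M. P. A. Fisher, Phys. Rev. B {\bf 46}, 15233 (1992).
\bibitem{GS} T. Giamarchi and H. J. Schulz, Phys. Rev. B {\bf 37}, 325 (1988).
\bibitem{LM} D. Loss and T. Martin, Phys. Rev. B {\bf 50}, 12160 (1994).
\bibitem{Martin} T. Martin, {\it Wentzel--Bardeen singularity in coupled Luttinger liquids: transport properties}, arXiv:cond-mat/9408088.
\bibitem{WB} G. Wentzel, Phys. Rev. {\bf 83}, 168 (1951); J. Bardeen, Rev. Mod. Phys. {\bf 23}, 261 (1951).
\bibitem{Duality} I. V. Yurkevich, A. Galda, O. M. Yevtushenko and I. V. Lerner, Phys. Rev. Lett. {\bf 110}, 136405 (2013).
\bibitem{Yurkevich} I. V. Yurkevich, Europhys. Lett. {\bf 104}, 37004 (2013).
\bibitem{KLY} V. Kagalovsky, I. V. Lerner and I. V. Yurkevich, {\it Local impurity in multichannel Luttinger liquid}, arXiv:1612.08869.
\bibitem{Sliding} A. Vishwanath and D. Carpentier, Phys. Rev. Lett. {\bf 86}, 676 (2001); R. Mukhopadhyay, C. L. Kane and T. C. Lubensky, Phys. Rev. B {\bf 64}, 045120 (2001).
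\bibitem{PMN} E. Plamadeala, M. Mulligan and C. Nayak, Phys. Rev. B {\bf 90}, 241101 (2014).
\bibitem{MN} C. Murthy and C. Nayak, Phys. Rev. Lett. {\bf 124}, 136801 (2020).
\bibitem{ACHT} N. Afkhami-Jeddi, H. Cohn, T. Hartman and A. Tajdini, J. High Energy Phys. 01 (2021) 130.
\bibitem{Chu} H. Chu and Y. Jung, {\it Maximizing the spectral gap for free bosonic CFTs}, arXiv:2610.22633.
\bibitem{Mehra} A. Mehra, {\it Extremal geometry of Narain lattices}, arXiv:2612.03720.
\bibitem{CS} J. H. Conway and N. J. A. Sloane, Proc. R. Soc. London A {\bf 436}, 55 (1992); {\it Sphere Packings, Lattices and Groups} (Springer, New York, 1999).
\bibitem{Leads} D. L. Maslov and M. Stone, Phys. Rev. B {\bf 52}, R5539 (1995); I. Safi and H. J. Schulz, {\it ibid.} {\bf 52}, R17040 (1995).
\bibitem{Cassels} J. W. S. Cassels, {\it An Introduction to Diophantine Approximation} (Cambridge University Press, 1957).
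\end{thebibliography}
\end{document}
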